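\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tensor}[1]{\mathfrak{#1}}
\newcommand{\vect}[1]{\mathbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Barriers for effective criteria]{Computational barriers for effective criteria of identifiability of tensors and forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tensor rank decomposition, Waring decomposition, effective identifiability, cyclic codes, learning parity with noise}
\subjclass[2020]{15A69, 14N07, 68Q17, 94B35}

\begin{document}

\begin{abstract}
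A generic decomposition of a tensor of order $d$ and side $n$ is unique up to a length of order $n^{d-1}$. All known polynomial-time criteria for proving that a given generic decomposition is unique stop at $O(n^{d/2})$. We explain this gap by two reductions. First, we prove that an algebraic polynomial-time criterion that is effective at length $n^{d/2+\varepsilon}$, for tensors or for forms, yields polynomial-size decoders for all cyclic codes of suitable parameters, at an error rate polynomially beyond that of information set decoding. In order three, length $n^{1+\varepsilon}$ has the same consequence for sums of two Reed--Solomon codes. If these decoding problems are hard, then the known criteria have the optimal exponent in order three and in every even order. Second, assuming only the hardness of learning parity with low noise over large fields, we prove that no criterion of polynomial size and degree is effective for tensors beyond a fraction $\frac12+\varepsilon$ of the generic rank.
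\end{abstract}

\maketitle

\section{Introduction}
Fix an order $d\ge3$ and consider a decomposition
\begin{equation}\label{eq_dec}
 \tensor{A}=\sum_{i=1}^r \vect a_i^1\otimes\vect a_i^2\otimes\cdots\otimes\vect a_i^d,\qquad \vect a_i^k\in\C^n.
\end{equation}
It is \emph{identifiable} if $r$ is the rank of $\tensor A$ and the summands are determined by $\tensor A$ up to their order. This property is what allows the summands to be read as the sources in a signal or as the parameters of a statistical model. The same notion applies to a Waring decomposition $\tensor A=\sum_{i=1}^r\vect a_i^{\otimes d}$ of a form. For large $n$, a generic decomposition \eqref{eq_dec} is identifiable up to length $(1-o(1))\,\overline r$ \cite{MM,TBC}, where
\[
 \overline r=\frac{n^d}{dn-d+1}\sim\frac{n^{d-1}}d
\]
is the expected generic rank.

In practice one has to decide about a \emph{specific} decomposition. Chiantini, Ottaviani, and Vannieuwenhoven \cite{COV} call a sufficient condition for identifiability \emph{effective} if generic decompositions satisfy it, and they determined the range in which Kruskal's criterion \cite{Kruskal}, combined with reshaping, is effective. Their paper closes by pointing out that the available criteria end at $O(n^{d/2})$, far below $\overline r$. This is still so. Polynomial-time criteria reach $(2-\varepsilon)n$ in order three \cite{KMW}, and a constant times $n^{\lfloor d/2\rfloor}$ in general \cite{JLV}.

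The subject of this paper is whether that gap can be closed in polynomial time. The NP-hardness of tensor rank \cite{Hastad} does not answer the question, because an effective criterion may give up on a hypersurface containing all the hard instances. Barriers are known for linear flattenings \cite{EGOW}, for rank-additive flattenings of bounded degree \cite{KMW}, and for decomposition algorithms of low degree \cite{Wein}. They concern restricted methods whose input is the tensor. \emph{A criterion for specific identifiability is also given the decomposition}, so it may examine Kruskal ranks, Hilbert functions, tangent spaces, or any other invariant of the summands. To obstruct it, one needs decompositions that are not minimal although their summands look generic.

We obtain such decompositions from error-correcting codes. Throughout, a \emph{criterion} is an arbitrary algorithm using field operations and tests for equality; see Definition \ref{def_crit}. Recall that a code of length $\ell$ and dimension $\kappa$ can be decoded by guessing $\kappa$ error-free coordinates \cite{Prange}, and that this takes polynomial time only for error rates $O(\kappa^{-1}\log\ell)$. The first main result, proved in Section \ref{sec_families}, is an unconditional reduction.

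\begin{theorem}\label{thm_one}
Let $d\ge3$ and $\varepsilon>0$. Suppose that for infinitely many $n$ there is an effective criterion of cost $n^{O(1)}$, for tensors or for forms, at a length $r=r(n)$.
\begin{enumerate}
\item If $r\ge n^{d/2+\varepsilon}$, then there are constants $0<\delta<\gamma<1$ with the following property. For infinitely many primes $\ell$ and almost all primes $p\equiv1\pmod\ell$ of a suitable bit length $\ell^{O(1)}$, \emph{every} cyclic code over $\F_p$ of length $\ell$ and dimension at most $\ell^\gamma$ has a decoder of size $\ell^{O(1)}$ for the error rate $\ell^{\delta-\gamma}$.
\item If $d=3$ and $r\ge n^{1+\varepsilon}$, then there is $\delta>0$ such that, with the same quantifiers on $\ell$ and $p$, almost every sum of two Reed--Solomon codes of length $\ell$ and dimension $\lfloor\ell/128\rfloor$ has a decoder of size $\ell^{O(1)}$ for the error rate $\ell^{\delta-1}$.
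\end{enumerate}
\end{theorem}

Hence, if these decoding problems are hard (Conjecture \ref{conj_dec}), the exponent $\lfloor d/2\rfloor$ of the known criteria is optimal for $d=3$ and for all even $d$.

The second main result, proved in Section \ref{sec_half}, covers fewer ranks. In exchange it rests on an established cryptographic assumption about random linear codes, namely learning parity with noise (LPN).

\begin{theorem}\label{thm_two}
Assume that low-noise LPN over large prime fields is hard (Conjecture \ref{conj_lpn}). Let $d\ge3$ and $\varepsilon,C>0$. For all large $n$, no criterion of cost and degree at most $n^C$ is effective in $(\C^n)^{\otimes d}$ at any length $r\ge(\frac12+\varepsilon)\,\overline r$.
\end{theorem}

We stress that the reductions are unconditional but the resulting lower bounds are not. In spirit they are barriers to algebraically natural proofs \cite{FSV,GKSS}, for proofs that receive a decomposition as a witness. That a natural proof can be turned into an algorithm by a hybrid argument \cite{Yao} is an idea familiar from Boolean complexity \cite{CIKK}. The proof of Theorem \ref{thm_two} adapts the regular cancellations of Buczy\'nski and Micha{\l}ek \cite{BM}, and it uses the pseudorandom matrices of \cite{BN,VZ}.

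The paper is organized as follows. Section \ref{sec_prelim} collects material on circuits and codes and states the two hardness conjectures. Section \ref{sec_cert} replaces a criterion by a single polynomial. In Section \ref{sec_decoder} this polynomial is turned into a decoder for every code of large distance whose associated tensor has small rank, and Section \ref{sec_families} exhibits such codes. Section \ref{sec_half} treats lengths above $\overline r/2$, and Section \ref{sec_concl} concludes.

\subsection*{Notation}
We write $[j]=\{1,\ldots,j\}$. The $d$ factor matrices of \eqref{eq_dec} are stacked into one $dn\times r$ matrix $A$, and $\tensor A(A)$ is the tensor they represent. For forms, $A$ is $n\times r$ and ``rank'' means Waring rank. Ranks are taken over the algebraic closure of the ground field. For $S\subset[\ell]$, the space of vectors in $\F_p^\ell$ supported on $S$ is $\F_p^S$. ``Almost all'' means a fraction tending to $1$. Implied constants may depend on $d$ and $\varepsilon$.

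\section{Preliminaries}\label{sec_prelim}

\subsection{Circuits}
The \emph{size} of an integer polynomial is the least number of operations $+,-,\times$ that compute it from the variables and the constants $0$ and $1$. We use the following standard facts \cite{BCS}. A polynomial of size $s$ has degree at most $2^s$ and coefficients of absolute value at most $2^{2^s}$. Its homogeneous part of degree $D\ge1$ has size $O(D^2s)$. An integer of $b$ bits has size $O(b)$. By the Schwartz--Zippel lemma, a nonzero polynomial of degree $D$ over $\F_p$ vanishes at a uniformly random point with probability at most $D/p$. In particular, if $p>D$, then any chosen variables can be replaced by elements of $\F_p$ so that the polynomial remains nonzero.

\subsection{Codes and their ranks}
A \emph{code} of length $\ell$ is a linear subspace $W\subset\F_p^\ell$. Its \emph{distance} is the least number of nonzero coordinates of a nonzero element. It is \emph{MDS} if the distance is $\ell-\dim W+1$, that is, if all maximal minors of a generator matrix are nonzero.

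An \emph{error of rate $\eta$} is drawn in two steps. Every coordinate is put in a set $E$ independently with probability $\eta$, and then $\vect e$ is chosen uniformly in $\F_p^E$. A \emph{decoder} for $W$ and the rate $\eta$ is a randomized Boolean circuit, which may depend on $W$ and $\eta$, that recovers every $\vect c\in W$ from $\vect c+\vect e$ with probability at least $2/3$.

\begin{definition}
Let $\vect g_1,\ldots,\vect g_\ell$ be the columns of a matrix whose rows span $W$. We denote by $\rho_d(W)$ the tensor rank of $\sum_i\vect g_i^{\otimes d}$, which does not depend on the matrix. We call $W$ \emph{compressible} if $\rho_d(W)\le\ell/2^d$.
\end{definition}

\begin{lemma}\label{lem_compress}
Let $p>d$ and let $W$ be compressible. If $A$ differs in at most $f$ columns from a matrix whose rows all lie in $W$, then $\tensor A(A)$ has rank at most $\ell/2+2f$. This holds for tensors and for forms.
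\end{lemma}
\begin{proof}
Changing one column changes the rank by at most $2$, so let $f=0$. Then $\tensor A(A)$ is the image of $\sum_i\vect g_i^{\otimes d}$ under a tensor product of linear maps, so its tensor rank is at most $\ell/2^d$. For forms, symmetrize a shortest tensor decomposition. By the polarization identity, a product of $d$ linear forms has Waring rank at most $2^{d-1}$.
\end{proof}

\subsection{Hardness of decoding}
Let $\ell$ be prime, let $p\equiv1\pmod\ell$, and let $\zeta\in\F_p$ have order $\ell$. The cyclic codes of length $\ell$ over $\F_p$ are the spaces
\[
 W_\Lambda=\bigl\langle(\zeta^{\lambda i})_{i\in[\ell]}\;\big|\;\lambda\in\Lambda\bigr\rangle,\qquad\Lambda\subset\Z/\ell .
\]
For $\vect u,\vect v\in\F_p^\ell$ we also consider the sum of two Reed--Solomon codes
\[
 W_{\vect u,\vect v}=\bigl\{(f(u_i)+g(v_i))_{i\in[\ell]}\;\big|\;f,g\in\F_p[x],\ \deg f,\deg g<\lfloor\ell/128\rfloor\bigr\}.
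\]

\begin{conjecture}\label{conj_dec}
Fix $0<\delta<\gamma<1$ and $C$. Each of the following holds for only finitely many pairs $(\ell,p)$ as above with $\ell\le\log_2p\le\ell^C$:
\begin{enumerate}
\item all codes $W_\Lambda$ with $|\Lambda|\le\ell^\gamma$ have decoders of size $\ell^C$ for the rate $\ell^{\delta-\gamma}$;
\item for at least half of the pairs $(\vect u,\vect v)$, the code $W_{\vect u,\vect v}$ has a decoder of size $\ell^C$ for the rate $\ell^{\delta-1}$.
\end{enumerate}
\end{conjecture}

The first part asks for just one hard cyclic code for each pair $(\ell,p)$. Decoding $W_\Lambda$ amounts to interpolating a sparse polynomial with known monomials from erroneous values. The sparse interpolation methods of \cite{KP} need a number of values that is multiplicative, rather than additive, in the numbers of terms and errors. The hardness of decoding the related quasi-abelian codes is used in cryptography \cite{BCCD}. Conjecture \ref{conj_dec} is nevertheless our own formulation, and it has been studied much less than the next one; see \cite{IPS} for LPN over large fields and \cite{BN,VZ} for its use with low noise.

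\begin{conjecture}[Low-noise LPN]\label{conj_lpn}
Fix $0<\delta<1$ and $C$. Let $\kappa$ be large, let $\ell\le\kappa^C$, and let $p$ be a prime with $\kappa\le\log_2p\le\kappa^C$. Let $G\in\F_p^{\kappa\times\ell}$ and $\vect s\in\F_p^\kappa$ be uniform, and let $\vect e$ be an error of rate $\kappa^{\delta-1}$. Then no circuit of size $\kappa^C$ distinguishes $(G,\vect sG+\vect e)$ from a uniform pair with advantage $\kappa^{-C}$.
\end{conjecture}

We will only need the value $\delta=0.03$ in Conjecture \ref{conj_lpn}.

\section{Certificates for specific identifiability}\label{sec_cert}

\begin{definition}\label{def_crit}
A \emph{criterion} of \emph{cost} $t$ for the length $r$ is an algebraic computation tree over $\C$ of depth $t$. It starts from the entries of $A$ and the constants $0$ and $1$, uses the four field operations without ever dividing by zero, and branches on tests for equality. It answers ``identifiable'' or ``inconclusive,'' and the former answer is always correct. It is \emph{effective} if it answers ``identifiable'' on a Zariski-dense set of matrices $A$.

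A \emph{certificate} for the length $r$ is a nonzero polynomial $P\in\Z[A]$ that vanishes at all complex $A$ for which $\tensor A(A)$ has rank less than $r$.
\end{definition}

A criterion may thus compute ranks, kernels, resultants and Gr\"obner bases, and it may depend on $n$ and $r$ in any way.

\begin{lemma}\label{lem_path}
An effective criterion of cost $t$ yields a certificate of size $O(t)$.
\end{lemma}
\begin{proof}
Follow the path taken by a matrix of indeterminates. Represent every value on this path by a numerator and a nonzero denominator, without cancelling; this takes $O(t)$ ring operations. Let $P$ be the product of those numerators and denominators that are not the zero polynomial. Every $A$ with $P(A)\ne0$ takes the same path. These matrices form a nonempty open set, so the path ends with the answer ``identifiable.'' In particular, $P(A)\ne0$ implies that $\tensor A(A)$ has rank $r$.
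\end{proof}

We say that a criterion has \emph{cost and degree} at most $s$ if it accepts all $A$ outside the zero set of some nonzero polynomial of size and degree at most $s$.

\begin{example}
After reshaping to order three, Kruskal's criterion applies if two factor matrices have rank $r$ and no two columns of the third are proportional. In the range where this is effective \cite{COV}, a certificate is the product of two $r\times r$ minors and $\binom r2$ minors of size $2\times2$. Its size and degree are polynomial in $n$.
\end{example}

A certificate can exist only if $r\le n^d$, so we may always assume that the polynomial bound $s$ on its size satisfies $s\ge dnr$.

\begin{lemma}\label{lem_modp}
Let $P$ be a certificate of size at most $s$, where $s\ge dnr$. For all but $2^{O(s^2)}$ primes $p$, the reduction of $P$ modulo $p$ is nonzero and vanishes at all $A$ over $\overline\F_p$ for which $\tensor A(A)$ has rank less than $r$.
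\end{lemma}
\begin{proof}
We use the arithmetic Nullstellensatz \cite[Theorem 1]{KPS}: if $k$ integer polynomials in $N$ variables, of degree at most $D$ and logarithmic height at most $h$, have no common complex zero, then the ideal they generate over $\Z$ contains an integer $a\neq0$ with
\[
 \log|a|\le4N(N+1)D^N\bigl(h+\log k+(N+7)\log(N+1)D\bigr).
\]
Apply this to the system $\tensor A(A)=\tensor A(B)$, $zP(A)=1$, where $B$ has $r-1$ columns. Here $N\le2s$, $D\le2^s+d$ and $h\le2^s$, so $\log|a|\le2^{O(s^2)}$. It suffices to exclude the primes dividing $a$ or one fixed nonzero coefficient of $P$.
\end{proof}

We call a prime $p\ge4^s$ \emph{good} if it satisfies the conclusion of Lemma \ref{lem_modp}.

\section{From criteria to decoders}\label{sec_decoder}
This section proves the general reduction behind Theorem \ref{thm_one}.

\begin{theorem}\label{thm_decoder}
Let $P$ be a certificate for the length $r$, for tensors or for forms, of size at most $s$, where $s\ge dnr$. Let $p$ be a good prime and let $\ell\le r$ be larger than an absolute constant. Put $L=\lceil10\ln(4\ell)\rceil$. Then every compressible code $W\subset\F_p^\ell$ of distance greater than $19\ell/20$ has a decoder of size $(s\log p)^{O(1)}$ for every error rate
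\[
 \eta\le\frac1{20\,dnL}.
\]
\end{theorem}

The point is that the admissible error rate does not depend on the dimension of $W$. We keep the notation of the theorem for the rest of the section.

\subsection{Theory}
We first extract from $P$ an equation for the words close to $W$, even when a tenth of the coordinates is disregarded.

\begin{lemma}\label{lem_test}
Let $K\subset[\ell]$ with $|K|\le\ell/10$. By substituting constants in $P$ one obtains a nonzero polynomial $Q_K\in\F_p[y_1,\ldots,y_\ell]$ that vanishes identically on $W+\F_p^{K\cup S}$ whenever $|S|\le\ell/(10dn)$.
\end{lemma}
\begin{proof}
Let $\mathcal N\subset\F_p^\ell$ be the union of these subspaces. Since $p>\deg P$, we can fix the last $r-\ell$ columns of $A$ so that $P$ remains nonzero. It is now a polynomial in $m\le dn$ rows of length $\ell$. Let $t\le m$ be maximal such that $P$ remains nonzero after substituting suitable elements of $\mathcal N$ for the first $t$ rows.

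Suppose that $t=m$. The resulting $m\times\ell$ matrix differs from one with rows in $W$ in at most $\ell/10+m\ell/(10dn)\le\ell/5$ columns. By Lemma \ref{lem_compress}, the whole tensor has rank at most
\[
 \frac\ell2+\frac{2\ell}5+(r-\ell)<r.
\]
As $p$ is good, $P$ vanishes there, which is a contradiction.

So $t<m$. Substitute the chosen first $t$ rows, and fix the rows $t+2,\ldots,m$ so that the polynomial remains nonzero. Call the result $Q_K$; its variables are the entries of row $t+1$. It vanishes at every point of $\mathcal N$ because $t$ is maximal. Since $p>\deg Q_K$, it vanishes identically on each of the subspaces.
\end{proof}

For $U\subset[\ell]$, put $f_K(U)=0$ if $Q_K$ vanishes identically on $W+\F_p^{K\cup U}$, and $f_K(U)=1$ otherwise. This function is monotone, and $f_K([\ell])=1$. If $f_K(U)=0$, there is therefore a unique $j$ with
\begin{equation}\label{eq_pivot}
 f_K(U\cup[j-1])=0\qquad\text{and}\qquad f_K(U\cup[j])=1.
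\end{equation}
We call it the \emph{pivot} $J_K(U)$. Conversely, \eqref{eq_pivot} implies $f_K(U)=0$. The pivot never lies in $K\cup U$, so it is an error-free coordinate whenever $U$ contains the errors. The next lemma shows that one fixed coordinate can be certified in this way for most error sets.

Let $E_1,\ldots,E_L$ be independent error sets of rate $\eta$.

\begin{lemma}\label{lem_pivot}
Let $|K|\le\ell/10$. There are $j\notin K$ and a family $\mathcal G$ of subsets of $[\ell]$ such that $\Pr[E_1\in\mathcal G]\ge9/10$ and
\begin{equation}\label{eq_good}
 \Pr\bigl[J_K(E\cup E_2\cup\cdots\cup E_L)=j\bigr]\ge\frac1{4\ell L}\qquad\text{for all }E\in\mathcal G.
\end{equation}
\end{lemma}
\begin{proof}
The set $U=E_1\cup\cdots\cup E_L$ has expected size at most $L\eta\ell\le\ell/(20dn)$. By Markov's inequality and Lemma \ref{lem_test}, $J_K(U)$ is defined with probability at least $1/2$. Hence some $j\notin K$ has $\Pr[J_K(U)=j]\ge1/(2\ell)$.

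Let $\mathcal G$ consist of all sets $E$ satisfying the inequality in \eqref{eq_good}, and let $\pi=\Pr[E_1\in\mathcal G]$. The set $U$ is symmetric in $E_1,\ldots,E_L$, so
\[
 \frac1{2\ell}\le\Pr[E_1,\ldots,E_L\in\mathcal G]+\sum_{i=1}^L\Pr[J_K(U)=j,\ E_i\notin\mathcal G]\le\pi^L+\frac1{4\ell}.
\]
Thus $\pi\ge(4\ell)^{-1/L}\ge e^{-1/10}\ge9/10$.
\end{proof}

\subsection{The algorithm}
Let $k=\lceil\ell/10\rceil$ and $K_1=\emptyset$. For $\nu=1,\ldots,k$, let $j_\nu$ be the coordinate that Lemma \ref{lem_pivot} provides for $K_\nu$, and put $K_{\nu+1}=K_\nu\cup\{j_\nu\}$. The $j_\nu$ are distinct. They and the polynomials $Q_{K_\nu}$ do not depend on the received word, and they are built into the decoder. Given $\vect y=\vect c+\vect e$, it proceeds as follows.

\begin{enumerate}
\item[S1.] For each $\nu\in[k]$, repeat the next three steps $20\ell L$ times.
\begin{enumerate}
\item[S1a.] Draw $U'=E_2\cup\cdots\cup E_L$.
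\item[S1b.] First for $S=U'\cup[j_\nu-1]$ and then for $S=U'\cup[j_\nu]$, draw $\vect z$ uniformly from $W+\F_p^{K_\nu\cup S}$ and evaluate $Q_{K_\nu}(\vect y+\vect z)$.
\item[S1c.] If the first value is zero and the second is not, mark $j_\nu$.
\end{enumerate}
\item[S2.] Solve a linear system to find an element of $W$ that agrees with $\vect y$ on all marked coordinates, and return it.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm_decoder}]
The algorithm performs $s^{O(1)}$ operations in $\F_p$. Let $E$ be the error set of $\vect e$. Conditionally on $E$ and on the sets $U'$, each vector $\vect y+\vect z$ is uniform in $W+\F_p^{K_\nu\cup S\cup E}$. The value in S1b is therefore zero if $f_{K_\nu}(E\cup S)=0$. Otherwise it is zero with probability at most $2^s/p\le2^{-\ell}$. There are at most $40\ell^2L$ evaluations. Hence, with probability $1-o(1)$, the algorithm agrees with the ideal procedure that marks $j_\nu$ exactly when $J_{K_\nu}(E\cup U')=j_\nu$ in some repetition.

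In the ideal procedure no marked coordinate lies in $E$. By Lemma \ref{lem_pivot}, each $j_\nu$ remains unmarked with probability at most $1/10+e^{-5}<1/8$. By Markov's inequality, at least $k/2\ge\ell/20$ coordinates are marked with probability at least $3/4$. In that case $\vect c$ is the only solution in S2, by the assumption on the distance. The probability of success is thus at least $3/4-o(1)$, which leaves room for approximating the random choices by fair coins.
\end{proof}

\section{Two families of compressible codes}\label{sec_families}
Theorem \ref{thm_decoder} has a strong consequence as soon as a compressible code of length at most $r$ has dimension much larger than $n$.

\subsection{Cyclic codes}
Replacing $\Lambda$ by a translate $\Lambda+\mu$ multiplies the $i$th coordinate of $W_\Lambda$ by $\zeta^{\mu i}$. This preserves the distribution of the errors, so the two decoding problems are equivalent.

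\begin{proposition}\label{prop_cyclic}
Let $\ell>d$ be prime and $p\equiv1\pmod\ell$. If $|\Lambda|\le\frac12\ell^{2/d}$, then $W_{\Lambda+\mu}$ is compressible for some $\mu$. Moreover, for all but $2^{O(\ell)}$ such primes $p$, all nonzero codes $W_\Lambda$ are MDS.
\end{proposition}
\begin{proof}
The tensor associated with $W_{\Lambda+\mu}$ has the entries
\[
 \sum_{i=1}^\ell\zeta^{(\lambda_1+\cdots+\lambda_d+d\mu)i},\qquad(\lambda_1,\ldots,\lambda_d)\in\Lambda^d.
\]
Such an entry vanishes unless $\lambda_1+\cdots+\lambda_d=-d\mu$. Every tuple satisfies this equation for exactly one $\mu\in\Z/\ell$. For some $\mu$ there are thus at most $|\Lambda|^d/\ell\le\ell/2^d$ nonzero entries, and their number bounds the rank.

By Chebotar\"ev's theorem \cite{SL}, all minors of the complex Fourier matrix of prime order $\ell$ are nonzero. There are at most $4^\ell$ of them, and each is an algebraic integer whose norm is at most $(\ell!)^\ell$ in absolute value. If $p$ divides none of these norms, then all minors of $(\zeta^{\lambda i})$ are nonzero in $\F_p$.
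\end{proof}

\subsection{Sums of two Reed--Solomon codes}
In order three, even a code of constant rate can be compressible.

\begin{proposition}\label{prop_rs}
Let $d=3$ and $\ell\ge128$. Every code $W_{\vect u,\vect v}$ is compressible, and it is MDS for all but a fraction $2^\ell\ell^2/p$ of the pairs $(\vect u,\vect v)$.
\end{proposition}
\begin{proof}
Let $t=\lfloor\ell/128\rfloor$. The code is spanned by the rows of the matrix with columns $\vect x_i+\vect y_i\in\F_p^{2t}$, where
\[
 \vect x_i=(1,u_i,\ldots,u_i^{t-1},0,\ldots,0),\qquad\vect y_i=(0,\ldots,0,1,v_i,\ldots,v_i^{t-1}).
\]
Expand $\sum_i(\vect x_i+\vect y_i)^{\otimes3}$ into eight sums. In each of them two factors are of the same kind, as in $\sum_i\vect x_i\otimes\vect x_i\otimes\vect y_i$. The Hankel matrices $\vect x_i\otimes\vect x_i$ span a space of dimension less than $2t$. Expressing all of them in a basis chosen among them shows that this sum has rank less than $2t$. Hence $\rho_3(W_{\vect u,\vect v})\le16t\le\ell/8$.

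The code is also spanned by the values of the $2t-1$ distinct monomials $1,u^a,v^a$ with $0<a<t$. Each of the at most $2^\ell$ maximal minors of this matrix is a nonzero polynomial in $(\vect u,\vect v)$ of degree at most $\ell^2$. The Schwartz--Zippel lemma gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_one}]
Put $\theta=d/2+\varepsilon$ in case (1) and $\theta=1+\varepsilon$ in case (2). For each of the infinitely many $n$, choose a prime $\ell$ between $n^\theta/2$ and $n^\theta$. Lemma \ref{lem_path} gives a certificate of size at most $s$, with $dnr\le s=\ell^{O(1)}$.

Let $b=Cs^2$ for a large constant $C$. As $\ell\le b$, the Siegel--Walfisz theorem gives $\Omega(2^b/(b\ell))$ primes $p\equiv1\pmod\ell$ with $b$ bits. Only $2^{O(s^2)}$ of them are excluded by Lemma \ref{lem_modp} or Proposition \ref{prop_cyclic}. For all the others, Theorem \ref{thm_decoder} provides decoders of size $\ell^{O(1)}$ up to the error rate
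\[
 \frac1{20\,dnL}=\ell^{-1/\theta-o(1)}.
\]

In case (1), choose $1/\theta<\gamma<2/d$ and $0<\delta<\gamma-1/\theta$. For large $\ell$, Proposition \ref{prop_cyclic} shows that every nonzero cyclic code of dimension at most $\ell^\gamma$ is equivalent to a compressible code of distance greater than $19\ell/20$.

In case (2), choose $0<\delta<1-1/\theta$. By Proposition \ref{prop_rs}, almost all codes $W_{\vect u,\vect v}$ are compressible and have distance greater than $63\ell/64$.
\end{proof}

\begin{example}
Let $d=4$. Information set decoding corrects $\ell^{1/2+o(1)}$ random errors in a cyclic code of dimension $\frac12\sqrt\ell$. A polynomial-time criterion that is effective for a fixed positive fraction of the generic rank would raise this to $\ell^{2/3-o(1)}$ for all these codes.
\end{example}

\section{Criteria beyond half of the generic rank}\label{sec_half}
For a random code of dimension $\kappa$ we only have the bound $\rho_d=O(\kappa^{d-1})$. Since $r=O(n^{d-1})$, this places only the codes with $\kappa=O(n)$ within reach of Theorem \ref{thm_decoder}, and those are easy to decode at the stated error rate. Theorem \ref{thm_two} therefore requires another argument. We will show that the leading form of a certificate at a special decomposition produces an equation for a secant variety of the Segre variety.

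\subsection{A regular decomposition of a tensor of small rank}
In order three, the next lemma follows from the construction of Buczy\'nski and Micha{\l}ek \cite{BM}. We use a variant of their building block and assemble its copies by the stationarity argument of Taveira Blomenhofer and Casarotti \cite{TBC}.

\begin{lemma}\label{lem_regular}
Fix $k\ge2$. For large $n$ there is an integer matrix $C_0$ with $N=(1+o(1))n^{d-1}/d$ columns and entries bounded by $dn^d$, such that $\tensor A(C_0)$ has rank at most $N/k$ and the differential of $C\mapsto\tensor A(C)$ at $C_0$ is surjective.
\end{lemma}
\begin{proof}
For each $j\in[d]$, let $\vect v^j_i$, $i\in\Z/k$, be a basis of a subspace $V_j\subset\C^n$. A \emph{block} consists of the $k^{d-1}$ tensors
\[
 \vect v^1_{i_1}\otimes\cdots\otimes\vect v^d_{i_d},\qquad i_1+\cdots+i_d=0.
\]
Their sum has rank at most $k$, since it equals $\frac1k\sum_{\omega^k=1}\bigotimes_j\bigl(\sum_i\omega^i\vect v^j_i\bigr)$. Any $d-1$ of the indices take all possible values, so the tangent spaces to the Segre cone at these tensors span
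\[
 H=\sum_{j=1}^dV_1\otimes\cdots\otimes V_{j-1}\otimes\C^n\otimes V_{j+1}\otimes\cdots\otimes V_d.
\]
This space has dimension $h=k^d+dk^{d-1}(n-k)$.

We claim that $M=\lceil n^d/h\rceil+h$ generic translates $g_iH$ under $\mathrm{GL}_n^{\times d}$ span $(\C^n)^{\otimes d}$. The $j$th translate increases the dimension of the span by
\[
 a_j=h-\dim X(g_1,\ldots,g_{j-1}),\qquad X(g_1,\ldots,g_{j-1})=H\cap\sum_{i<j}g_iH,
\]
and this sequence does not increase. Suppose that $a_j=a_{j+1}<h$. Then $X(g_1,\ldots,g_{j-1})$ and $X(g_2,\ldots,g_j)$ both equal $X(g_1,\ldots,g_j)$ for generic $g_i$. So $X(g_1,\ldots,g_{j-1})$ does not depend on $g_1$, and by symmetry it is a constant subspace $X\neq0$. It follows that $gX\subset\sum_{i<j}g_iH$ for generic $g$ and $g_i$. The representation is irreducible, so this sum is the whole space and $a_j=0$. Thus at most $n^d/h$ of the $a_j$ equal $h$, fewer than $h$ others are positive, and they vanish only once the whole space is spanned. This proves the claim.

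Take $M$ blocks. Then $N=Mk^{d-1}=(1+o(1))n^{d-1}/d$ because $d\ge3$, and the sum has rank at most $Mk\le N/k$. By the claim, some maximal minor of the differential is a nonzero polynomial in the vectors $\vect v_i^j$ of the blocks. Its degree is less than $dn^d$, so it is nonzero at an integer point with entries in $[0,dn^d]$.
\end{proof}

\subsection{From certificates to equations}

\begin{proposition}\label{prop_equation}
Fix $0<\varepsilon\le\frac12$ and let $n$ be large. Let $P$ be a certificate for tensors, of size and degree at most $s$, for a length $r\ge(\frac12+\varepsilon)\overline r$. Then there is a nonzero integer polynomial $F$ on $(\C^n)^{\otimes d}$, of size $(sn)^{O(1)}$, that vanishes on all tensors of rank at most $\varepsilon n^{d-1}/d$.
\end{proposition}
\begin{proof}
Take $C_0$ from Lemma \ref{lem_regular} with $k=\lceil2/\varepsilon\rceil$, and let $D$ be the differential at $C_0$. A generic tensor has rank at most $N$. Hence $r\le N$, since otherwise $P$ would vanish on a dense set. For a matrix $C$ with $N$ columns, let $C'$ denote its first $r$ columns and $C''$ the others. Let $P_0(Y)$ be the nonzero homogeneous part of lowest degree of $P(C_0'+Y)$.

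We claim that $P_0(U')=0$ whenever the tensor $D(U)$ has rank at most $\varepsilon n^{d-1}/d$. As $D$ is surjective, the submersion theorem gives an analytic curve $C(t)=C_0+tU+O(t^2)$ with
\[
 \tensor A(C(t))=\tensor A(C_0)+tD(U).
\]
Then $\tensor A(C(t)')=\tensor A(C_0)+tD(U)-\tensor A(C(t)'')$ has rank at most
\[
 \frac Nk+\varepsilon\frac{n^{d-1}}d+N-r\le\Bigl(1+\frac{3\varepsilon}2+o(1)\Bigr)\frac{n^{d-1}}d-r<r.
\]
So $P(C(t)')=0$ for all small $t$. The coefficient of $t^{\deg P_0}$ in this series is $P_0(U')$, which proves the claim.

The adjugate of an invertible maximal submatrix of $D$ gives an integer linear map $\Psi$ and an integer $\Delta\ne0$ with $D\Psi=\Delta\cdot\mathrm{id}$. All these integers have $n^{O(1)}$ bits. For a tensor $\tensor T$ and a matrix $Z$ with $N$ columns, put
\[
 U(\tensor T,Z)=\Psi(\tensor T)+\Delta Z-\Psi D(Z).
\]
Then $D(U(\tensor T,Z))=\Delta\tensor T$. The linear map $U$ is surjective, because $U(D(Z),Z)=\Delta Z$. Therefore $P_0(U(\tensor T,Z)')$ is a nonzero polynomial of degree at most $s$. It remains nonzero after substituting for $Z$ a suitable integer matrix with entries in $[0,s]$. The resulting polynomial $F(\tensor T)$ has size $(sn)^{O(1)}$, and it vanishes where required by the claim.
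\end{proof}

\subsection{Pseudorandom tensors of small rank}
Under Conjecture \ref{conj_lpn}, the sum of a random matrix of small rank and a random sparse matrix is pseudorandom \cite{BN,VZ}. We reshape such a matrix so that fast matrix multiplication bounds the tensor rank.

\begin{proof}[Proof of Theorem \ref{thm_two}]
We may assume that $\varepsilon\le\frac12$. If the theorem fails, then for infinitely many $n$ Proposition \ref{prop_equation} gives a polynomial $F$ of size at most $s'=n^{O(1)}$. Put
\[
 q=\lceil\sqrt n\,\rceil,\qquad\kappa=\lceil n^{1.05}\rceil,\qquad\eta=\kappa^{-0.97}.
\]
A nonzero coefficient of $F$ has at most $2^{s'}$ prime divisors. So there is a prime $p$ of $2s'+2\kappa$ bits modulo which $F$ is nonzero. Then $F$ vanishes at a uniform tensor over $\F_p$ with probability $o(1)$. On the other hand, $F(\tensor A(B))=0$ is an identity over $\Z$ when $B$ has at most $\varepsilon n^{d-1}/d$ columns, so it also holds over $\overline\F_p$.

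Consider $Y=SG+E$, where $S\in\F_p^{nq\times\kappa}$ and $G\in\F_p^{\kappa\times nq}$ are uniform, and the rows of $E$ are independent errors of rate $\eta$. Index the rows and columns of $Y$ by $[n]\times[q]$. Choose $n$ distinct pairs $(a,b)\in[q]^2$ and define an $n\times n\times n$ tensor by
\[
 \tensor T_{i,\,j,\,(a,b)}=Y_{(i,a),(j,b)}.
\]
The contribution of $SG$ is the image of the matrix multiplication tensor
\[
 \sum_{a,b\in[q]}\sum_{l\in[\kappa]}x_{al}\otimes y_{lb}\otimes z_{ab}
\]
under the maps $x_{al}\mapsto(S_{(i,a),l})_i$ and $y_{lb}\mapsto(G_{l,(j,b)})_j$ and a coordinate projection in the third factor. Splitting the product into square blocks and applying Strassen's algorithm \cite{Strassen} bounds its rank by
\[
 \lceil\kappa/q\rceil\,7^{\lceil\log_2q\rceil}=O(n^{1.96}).
\]
The contribution of $E$ has on average at most $\eta n^3\le n^{1.9815}$ nonzero entries.

Now stack $n^{d-3}$ such tensors, with the same $G$ and independent $S$ and $E$, into a tensor of order $d$. By Markov's inequality, its rank is at most $n^{d-1.01}$ with probability $1-o(1)$, and then $F$ vanishes on it. If all the matrices $Y$ were uniform, the tensor would be uniform. So evaluating $F$ distinguishes the two situations with advantage $1-o(1)$.

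The matrices $Y$ have $n^{d-2}q$ rows in total, each of the form $\vect sG+\vect e$. Replace them by uniform rows one at a time. One of these steps changes the probability that $F$ vanishes by at least $1/(2n^{d-2}q)$. Given $G$, all other rows can be sampled efficiently. This yields a circuit of size $\kappa^{O(1)}$ that distinguishes $(G,\vect sG+\vect e)$ from a uniform pair with advantage $\kappa^{-O(1)}$, contradicting Conjecture \ref{conj_lpn}.
\end{proof}

\section{Conclusions}\label{sec_concl}
The gap between specific and generic identifiability noted in \cite{COV} is tied to the hardness of decoding. Passing the exponent $d/2$ in polynomial time, or the exponent $1$ in order three, would produce decoders far beyond the reach of information set decoding. Under LPN, a criterion of polynomial cost and degree cannot cover substantially more than half of the generically identifiable ranks of tensors. Only the minimality of the decomposition was used, so both barriers also apply to certifying the rank when a decomposition is supplied.

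Three questions remain open. First, we do not know how to derive the sharp threshold from LPN alone. By Theorem \ref{thm_decoder}, it would suffice to base the hardness of one suitable compressible family on that assumption. Second, for odd $d\ge5$ the exponents between $(d-1)/2$ and $d/2$ are undecided. Third, our model contains neither inequalities nor absolute values, because the proof of Theorem \ref{thm_one} passes to finite fields. It does not exclude numerical criteria, nor criteria of exponential cost such as Kruskal's in its full range.

\begin{thebibliography}{99}

\bibitem{BCCD} M. Bombar, G. Couteau, A. Couvreur, and C. Ducros, \emph{Correlated pseudorandomness from the hardness of quasi-abelian decoding}, CRYPTO 2023; arXiv:2306.03488.

\bibitem{BN} M. Braverman and S. Newman, \emph{Practical secure delegated linear algebra with trapdoored matrices}, arXiv:2502.13060.

\bibitem{BM} J. Buczy\'nski and M. Micha{\l}ek, \emph{The asymptotics of maximal rank of three-way tensors}, arXiv:2611.34052.

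\bibitem{BCS} P. B\"urgisser, M. Clausen, and M. A. Shokrollahi, \emph{Algebraic Complexity Theory}, Springer, 1997.

\bibitem{CIKK} M. Carmosino, R. Impagliazzo, V. Kabanets, and A. Kolokolova, \emph{Learning algorithms from natural proofs}, CCC 2016.

\bibitem{COV} L. Chiantini, G. Ottaviani, and N. Vannieuwenhoven, \emph{Effective criteria for specific identifiability of tensors and forms}, SIAM J. Matrix Anal. Appl. \textbf{38} (2017), 656--681.

\bibitem{EGOW} K. Efremenko, A. Garg, R. Oliveira, and A. Wigderson, \emph{Barriers for rank methods in arithmetic complexity}, ITCS 2018; arXiv:1710.09502.

\bibitem{FSV} M. A. Forbes, A. Shpilka, and B. L. Volk, \emph{Succinct hitting sets and barriers to proving lower bounds for algebraic circuits}, Theory Comput. \textbf{14} (2018).

\bibitem{GKSS} J. A. Grochow, M. Kumar, M. Saks, and S. Saraf, \emph{Towards an algebraic natural proofs barrier via polynomial identity testing}, arXiv:1701.01717.

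\bibitem{Hastad} J. H{\aa}stad, \emph{Tensor rank is NP-complete}, J. Algorithms \textbf{11} (1990), 644--654.

\bibitem{IPS} Y. Ishai, M. Prabhakaran, and A. Sahai, \emph{Secure arithmetic computation with no honest majority}, TCC 2009.

\bibitem{JLV} N. Johnston, B. Lovitz, and A. Vijayaraghavan, \emph{Computing linear sections of varieties: quantum entanglement, tensor decompositions and beyond}, FOCS 2023.

\bibitem{KP} E. L. Kaltofen and C. Pernet, \emph{Sparse polynomial interpolation codes and their decoding beyond half the minimal distance}, ISSAC 2014; arXiv:1403.3594.

\bibitem{KMW} P. K. Kothari, A. Moitra, and A. S. Wein, \emph{Overcomplete tensor decomposition via Koszul--Young flattenings}, FOCS 2025; arXiv:2411.14344.

\bibitem{KPS} T. Krick, L. M. Pardo, and M. Sombra, \emph{Sharp estimates for the arithmetic Nullstellensatz}, Duke Math. J. \textbf{109} (2001), 521--598.

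\bibitem{Kruskal} J. B. Kruskal, \emph{Three-way arrays: rank and uniqueness of trilinear decompositions, with application to arithmetic complexity and statistics}, Linear Algebra Appl. \textbf{18} (1977), 95--138.

\bibitem{MM} A. Massarenti and M. Mella, \emph{Bronowski's conjecture and the identifiability of projective varieties}, Duke Math. J. \textbf{173} (2024).

\bibitem{Prange} E. Prange, \emph{The use of information sets in decoding cyclic codes}, IRE Trans. Inform. Theory \textbf{8} (1962), 5--9.

\bibitem{SL} P. Stevenhagen and H. W. Lenstra, Jr., \emph{Chebotar\"ev and his density theorem}, Math. Intelligencer \textbf{18} (1996), 26--37.

\bibitem{Strassen} V. Strassen, \emph{Gaussian elimination is not optimal}, Numer. Math. \textbf{13} (1969), 354--356.

\bibitem{TBC} A. Taveira Blomenhofer and A. Casarotti, \emph{Nondefectivity of invariant secant varieties}, arXiv:2312.12335.

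\bibitem{VZ} V. Vaikuntanathan and O. Zamir, \emph{Improving algorithmic efficiency using cryptography}, preprint, 2025.

\bibitem{Wein} A. S. Wein, \emph{Average-case complexity of tensor decomposition for low-degree polynomials}, STOC 2023.

\bibitem{Yao} A. C. Yao, \emph{Theory and applications of trapdoor functions}, FOCS 1982.

\end{thebibliography}

\end{document}
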